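\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\V{\mathcal V}
\def\Im{\operatorname{Im}}

\title{Criticality of the nilpotent boundary graphics of reversible quadratic centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the critical periodic orbits that bifurcate from the outer boundary of the period annulus of the Loud centers $\dot x=-y+xy$, $\dot y=x+Dx^2+Fy^2$. This number, the criticality, was known except on the segments $\{-1\}\times[0,1]$ and $\{0\}\times[0,2]$, where the boundary passes through a nilpotent point and where Mar\'in and Villadelprat conjectured its value. We compute it at every point of both segments. The conjecture holds on the first one, and on the second one for $F>\frac14$. It fails for every $F\in[0,\frac14]$: the criticality is $0$ below a threshold $F_*\in(0.24,0.25)$ and $2$ on $[F_*,\frac14]$. As a consequence, the criticality is at most two for all Loud centers. We also prove Chicone's conjecture on the total number of critical periods for $D\geq0$, and for $F\leq\frac34$ outside a small trapezoid.
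\end{abstract}

\section{Introduction}
A \emph{critical orbit} of a center is a periodic orbit at which the period function has an isolated critical point. Chicone \cite{C} conjectured that a quadratic center has at most two of them. This is an analogue of Hilbert's 16th problem. It asks for a sharp bound, unlike the existential problem whose solution is announced in \cite{O}. After \cite{LL} it remains open only for reversible centers, and by \cite{GGV} it suffices to consider the Loud family
\begin{equation}\label{loud}
\dot x=-y+xy,\qquad \dot y=x+Dx^2+Fy^2 .
\end{equation}

Critical orbits can be born at the center, inside the period annulus, or at its outer boundary. Chicone and Jacobs \cite{CJ} showed that at most two are born at the center. The outer boundary is the subject of a long program (see \cite{MMV,MV1,MSV,MV2} and their references). Mar\'in and Villadelprat \cite{MV2} found its criticality for all parameters outside two segments, along which the boundary graphic has a nilpotent point. They conjectured that:
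\begin{itemize}
\item[(a)] the criticality is $0$ on $\{-1\}\times[0,1]$;
\item[(b)] it is $1$ on $\{0\}\times(0,2]$;
\item[(c)] it is $2$ at $(0,0)$;
\item[(d)] a curve of parameters with a bifurcation inside the annulus ends at $(0,0)$.
\end{itemize}

We settle these four statements by transferring to the period function the strategy of Roussarie and Rousseau \cite{RR} for limit cycles near nilpotent center graphics. The ingredients are the following.
\begin{itemize}
\item As in \cite{RR}, we blow up the family and count zeros along the leaves $r\rho=\mathrm{Cst}$ by derivation and division. We first divide by the isochronicity condition, which replaces the center conditions in Bautin's trick.
\item For $-1<D<0$ the system has two centers. We show that the period of each one is a Poisson integral of the period of the other. This replaces the Dulac maps, and makes the division exact. The contour deformation behind it is in the spirit of \cite{P}.
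\item The period, as a function of $D$ and the energy, satisfies a hyperbolic equation, which is a reduction of a hypergeometric system of \cite{GKZ}. A comparison principle for it carries inequalities from a line of parameters to an open region.
\end{itemize}

The last two tools are global, and give a partial result on Chicone's conjecture.

\begin{theorem}\label{thA}
Let $\Delta=\{\frac16<F<\frac14,\ -F<D<0\}$. The center of \eqref{loud} at the origin has at most one critical orbit if $D\geq0$, and also if $F\leq\frac34$ and $(D,F)\notin\Delta$. It has none if $F\leq\frac16$.
\end{theorem}

The earlier global results that we know concern regions where the period is monotone \cite{V,MaV,VZ} or single lines \cite{Z,GR}. Some of our monotone cases overlap with them. Theorem~\ref{thA} also covers open regions where the period is not monotone. For the outer boundary the result is complete.

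\begin{theorem}\label{thB}
There exists $F_*\in(0.24,0.25)$ such that the criticality of the outer boundary in the family \eqref{loud} is
\begin{itemize}
\item $0$ on $\{-1\}\times[0,1]$ and on $\{0\}\times[0,F_*)$,
\item $2$ on $\{0\}\times[F_*,\frac14]$,
\item $1$ on $\{0\}\times(\frac14,2]$.
\end{itemize}
Hence, with \cite{MV2}, the criticality is at most two for every $(D,F)\in\mathbb R^2$.
\end{theorem}

Thus (a) is true, (b) is true exactly for $F>\frac14$, and (c) is false. Statement (d) is false by Theorem~\ref{thA}. Criticality two, which was expected at three points only, occurs along a whole segment ending at the isochronous center $(0,\frac14)$. In particular, $\Delta$ contains centers with two critical orbits. We do not prove Chicone's conjecture in full: in $\Delta$, and for $D<0$, $F>\frac34$, we only treat part of the parameters.

Both theorems are proved in Section 3. The two equations for the period are stated in Section 2 and proved in Appendix I. Appendix II locates $F_*$, and Appendix III contains estimates near $(D,F)=(-1,1)$.

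\section{Preliminaries}

\subsection{Criticality of the outer boundary}
\begin{definition}[\cite{MV2}]
Let $\Pi\subset\mathbb{RP}^2$ be the boundary of the period annulus for a parameter $(D_0,F_0)$, with the center removed. The \emph{criticality} at $(D_0,F_0)$ is the least $j$ such that, for some $\varepsilon>0$, every system \eqref{loud} with parameter $\varepsilon$-close to $(D_0,F_0)$ has at most $j$ critical orbits at Hausdorff distance less than $\varepsilon$ from $\Pi$.
\end{definition}

We do not need $\Pi$ to depend continuously on the parameter. We use two known results. By \cite[Theorem A]{MV2}, the criticality is at most $2$ outside the two segments, and at least $1$ on $\{0\}\times[\frac14,2]$. By \cite{MaV}, the period is increasing, without critical orbit, when $(D,F)\notin(-7,2)\times(0,4)$. \emph{From now on we suppose $F>0$.}

\subsection{Reduction to a potential system}
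We put
\[
w=1+2D,\qquad \kappa=2F,\qquad m=\kappa-1,\qquad n=1-\kappa,\qquad N=m(1-m^2).
\]
Let $u=1-x$, $p(u)=1+D-wu+Du^2$ and $U=\int_u^1s^{-\kappa-1}p(s)\,ds$. As in \cite{V}, the variable $\xi=u^{-F}/F$ satisfies $\ddot\xi=-U_\xi$, with
\[
U_\xi=u^{-F}p,\qquad U_{\xi\xi}=G(u):=F(1+D)+(1-F)wu+(F-2)Du^2 .
\]
The orbit of energy $E\in[0,E_{\max})$ has period $T(E)=\sqrt2\int (E-U)^{-1/2}d\xi$, the integral being taken between the turning points. The function $T$ is analytic in $(E,w,m)$, and $T(0)=2\pi$. For $m\neq0,1$ we write
\[
q(u)=q_0+q_1u+q_2u^2=-\frac{1+w}{2\kappa}+\frac wm\,u-\frac{1-w}{2(1-m)}\,u^2,\qquad v_1=\frac{m-w}N .
\]
Then $V_1:=-u^{-\kappa}q(u)=U+v_1$, and we also use the energy $h=E+v_1$.

The next lemma follows the method of \cite{V}. We include it for convenience.

\begin{lemma}\label{schaaf}
$T'(E)>0$ for $E>0$ if $D\leq-1$ and $F\leq1$. The same holds if $D\geq0$ and $F\geq1$, except at the isochronous center $(0,1)$.
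\end{lemma}
\begin{proof}
By Schaaf's criterion \cite{S}, it suffices that, on the projection of the annulus, $5G_\xi^2-3GG_{\xi\xi}>0$ where $G>0$, and $U_\xi G_\xi<0$ where $G=0$. Let $\sigma=uG_u/G$. If the roots $r_i$ of $G$ are real, then $\sigma=\sum\sigma_i$ with $\sigma_i=u/(u-r_i)$, and
\[
\frac{5G_\xi^2-3GG_{\xi\xi}}{u^{\kappa}G^2}=2\sigma^2+3\sum\sigma_i^2-3(1+F)\sigma\geq\sigma\left(\tfrac72\sigma-3-3F\right).
\]
Note that $G(1)=1$. In the first case only the leading coefficient of $G$ is positive. So the roots are real, $\sigma\geq2$ where $G>0$, and a positive root is simple and less than $1$. In the second case the roots are real, $\sigma<0$ where $G>0$, and a root in the projection is simple and greater than $1$. For $F\leq2$ or $D=0$ this is seen on the coefficients. Otherwise it follows from $G(u_2)=-u_2<0$ at the saddle $u_2=1+1/D$, which bounds the annulus. Both conditions hold in each case.
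\end{proof}

\subsection{A hyperbolic equation for the period}
We fix $m$ and regard $T$ as a function of $(w,E)$; primes denote $\partial_E$. Let
\begin{gather*}
a=1+m-(2m-1)w-3w^2,\qquad b=1-w^2-2m(m+w),\qquad Q=5w^2-4w-m^2,\\
\X=(w-m)\partial_w+E\partial_E,\qquad \Y=(m+w)(1-w^2)\partial_w+(2+bE)\partial_E .
\end{gather*}
The function $\eta=w-m-NE$, equal to $-Nh$ when $N\neq0$, satisfies $\X\eta=\eta$ and $\Y\eta=b\eta$.

\begin{theorem}\label{pde}
We have $(\Y+a)\X T=\frac14QT$. Moreover $E_{\max}$ is decreasing for $w\geq1$, and for $w>1$ we have $\partial_wE_{\max}<0$ and $\Y(E_{\max}-E)=b(E_{\max}-E)$.
\end{theorem}

If $Z$ solves this equation, then $f=Z'$ solves
\begin{equation}\label{sys}
(\X+1)f=P,\qquad(\Y+a+b)P=\tfrac14Qf ,
\end{equation}
and $\eta f$ again solves the equation of Theorem~\ref{pde}. So $f_1=T'$ and $f_2=(\eta T')'$ solve \eqref{sys}, with $P_2=(\eta P_1)'$. On $E=0$, where $\X T=0$, the equations give successively
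\begin{gather}
P_1=\tfrac\pi4Q,\qquad T'(0)=\tfrac\pi{12}(5w^2+5wm+2m^2-6w-6m),\label{P1}\\
\tfrac8\pi P_2=Q\left[(w-m)\beta-2N\right]+(w^2-m^2)(w^2-1)(10w-4),\label{P2}
\end{gather}
where $\beta=T'(0)/\pi-a-b$.

\begin{lemma}\label{comp}
Let $\mathcal R\subset\{0\leq E<E_{\max}\}$ be a compact set on which $Q\geq0$ and $2+bE>0$. Let $(f,P)$ solve \eqref{sys}, with $P>0$ on $\mathcal R\cap\{E=0\}$. Suppose that, from each point of $\mathcal R$:
\begin{enumerate}
\item the backward $\Y$-orbit stays in $\mathcal R$ until it reaches $E=0$;
\item the backward $\X$-orbit stays in $\mathcal R$ for a time $s\in[0,\infty]$ and, if $s<\infty$, it then arrives at a point where $f\geq0$.
\end{enumerate}
Then $f\geq0$ on $\mathcal R$, and $f>0$ where $s>0$.
\end{lemma}
\begin{proof}
We have $f\geq\int_0^se^{-s'}P\,ds'$, the integral being taken along the backward $\X$-orbit. So it suffices to show that $P>0$. Otherwise, take a point of $\mathcal R$ with $P\leq0$ and least energy $E_0>0$. Then $P>0$, and hence $f\geq0$, on $\mathcal R\cap\{E<E_0\}$. Thus $(\Y+a+b)P\geq0$ on the $\Y$-orbit from $E=0$ to our point. This forces $P>0$ there, a contradiction.
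\end{proof}

\subsection{The periods of the two centers}
Let $|w|<1$ and $m\in(-1,\frac32)\setminus\{0,1\}$. The annulus is given by $h>v_1$ if $m<1$, and by $v_1<h<0$ if $m>1$. There is a second center in $u<0$, with potential $V_2(u)=-u^{-\kappa}q(-u)$, $u>0$. Let $v_2=\min V_2$. For all $h>v_j$ we put
\[
T_j(h)=\sqrt2\int_{V_j<h}\frac{d\xi}{\sqrt{h-V_j}},\qquad j=1,2 .
\]
Let $k=\frac{1+w}{1-w}$. Then $q(-ku)/k$ is the polynomial $q$ for the parameter $-w$ (compare \cite{GR}). Hence
\[
v_2=k^{-m}\,\frac{m+w}N,\qquad T_2(h)=k^{-1/2}\,T\left(k^m(h-v_2);-w\right).
\]
We denote by $dT_j$ the derivative of $T_j$ extended by $0$ on $h<v_j$. It has an atom $\tau_j$ at $v_j$, with $\tau_1=2\pi$ and $\tau_2=2\pi k^{-1/2}$.

\begin{theorem}\label{dual}
The functions $T_j$ are bounded. Let $c_0=2\pi\sqrt{\kappa/(1+w)}$ and $\{i,j\}=\{1,2\}$. For $h\neq0$ put
\begin{equation}\label{poisson}
\widehat T_i(h)=c_0+\frac1\pi\int_{v_j}^\infty\Im\frac{T_j(h')}{h'-e^{i\pi\kappa}h}\,dh' .
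\end{equation}
Then $T_i=\widehat T_i$ on the period annulus of the $i$-th center, and
\begin{equation}\label{dpoisson}
\widehat T_i'(h)=\frac{\sin\pi\kappa}\pi\int\frac{h'\,dT_j(h')}{|h'-e^{i\pi\kappa}h|^2}.
\end{equation}
\end{theorem}

In the variables $t=\ln|h|$ and $t'=\ln|h'|$, these are convolutions with the kernels
\[
K_\theta(t)=\frac{\sin\pi\theta}{2\pi(\cosh t+\cos\pi\theta)},\qquad\int K_\theta(t)e^{-st}dt=\frac{\sin\pi\theta s}{\sin\pi s}\qquad(|\theta|<1).
\]
In particular $h\widehat T_i'(h)$ is bounded. For $|m|<1$ and $h,h'>0$ the kernel is $K_n=-K_m$. For $\kappa<1$ it is $K_\kappa$ if $h>0>h'$, and $-K_\kappa$ if $h<0<h'$. We often use the following \emph{maximum principle}: if $\phi$ is bounded and $\phi\geq\mathcal K\phi$ for a positive operator $\mathcal K$ of sup norm less than $1$, then $\phi\geq0$.

\begin{lemma}\label{neg}
If $0<m<1$, $w+m>0$ and $T_2'\geq0$, then $T'<0$. The conclusion also holds at $m=0$ or $m=1$, if $w+m>0$ and the hypothesis holds for all nearby $m\in(0,1)$.
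\end{lemma}
\begin{proof}
Here $v_2>0>\sin\pi\kappa$. Keeping only the atom in \eqref{dpoisson} gives
\[
\pi T'(E)\leq\tau_2v_2\sin(\pi\kappa)\,|v_2-e^{i\pi\kappa}(v_1+E)|^{-2}<0 .
\]
When $m$ tends to $0$ or $1$, the product $v_2\sin\pi\kappa$ has a negative limit. Also $v_2-e^{i\pi\kappa}v_1=(k^{-m}(m+w)+e^{i\pi m}(m-w))/N$ stays bounded.
\end{proof}

\begin{lemma}\label{virial}
Let $|m|<1$ and $w/m\leq0$. Then
\begin{equation}\label{M}
M(h):=\int_{[v_1,h]}h'\,dT_1(h')=\frac{\sqrt2}\kappa\int_{V_1<h}\frac{u^{1-\kappa}|q'(u)|\,d\xi}{\sqrt{h-V_1}}\geq0 .
\end{equation}
For $h>0$, we have $\widehat T_2'>0$ if $\frac13\leq\kappa<1$, and $\widehat T_2'<0$ if $1<\kappa\leq\frac53$. For $h<0$, we have $\widehat T_2'>0$ if $\kappa\leq\frac23$.
\end{lemma}
\begin{proof}
Here $q<0$ and $q'<0$ on $u>0$, so $V_1>0$. We have $M=hT_1-2\sqrt2\int\sqrt{h-V_1}\,d\xi$. Integration by parts gives $2\int\sqrt{h-V_1}\,d\xi=\int\xi\,\partial_\xi V_1\,(h-V_1)^{-1/2}d\xi$. Since $V_1-\frac12\xi\partial_\xi V_1=-u^{1-\kappa}q'/\kappa$, we get \eqref{M}. With $\zeta=e^{i\pi\kappa}h$, formula \eqref{dpoisson} and Fubini's theorem yield
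\[
h\widehat T_2'(h)=\frac1\pi\Im\int\frac{M(h')\,dh'}{(h'-\zeta)^2}=\frac1{\sqrt2\,\kappa}\Im\int_0^\infty\frac{u^{1-\kappa}|q'(u)|\,d\xi}{(V_1-\zeta)^{3/2}} .
\]
In the three cases, $\arg(V_1-\zeta)$ lies respectively in $(-\pi n,0)$, $(0,\pi m)$ and $(0,\pi\kappa)$. Its modulus is less than $\frac{2\pi}3$, which gives the signs.
\end{proof}

\section{Applications to the Loud centers}
Throughout, we write $R_c=R_c(x,s)=(x^2+2cxs+s^2)^{-1}$.

\subsection{The square $-1<D<0$, $0<F<1$}
\begin{proposition}\label{square}
Let $|w|<1$ and $|m|<1$, and exclude the isochronous center $w=m=0$.
\begin{enumerate}
\item If $w\leq-m$, or if $\kappa\leq\frac13$, then $T'>0$.
\item If $0\leq m\leq w$, then $T'<0$.
\item If $|m|\leq\frac12$, then $T'$ has at most one zero.
\end{enumerate}
\end{proposition}

\begin{proof}
A result on $T_2$ is a result on $T$ for the parameter $-w$. Let $t_j=\ln|v_j|$. When $v_1,v_2\geq0$, the functions $\Phi_j(t)=e^tT_j'(e^t)$ satisfy
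\begin{equation}\label{pair}
\Phi_i=K_n*\left(\tau_j\delta_{t_j}+\Phi_j1_{t>t_j}\right)\quad\text{on }t>t_i,
\end{equation}
with no atom if $v_j=0$.

\medskip\noindent{\bf The case $m>0$.}
If $w=m$, then $v_1=0<v_2$, and $\Phi_2=K_m*K_m*(\tau_2\delta_{t_2}+\Phi_21_{t>t_2})$. By the maximum principle $\Phi_2>0$, that is, $T'>0$ on the line $w=-m$. For $-1<w_0<-m$, we have $Q>0$ and $b>0$ on $[w_0,-m]\times[0,E_0]$. Lemma~\ref{comp} applies to $f_1$ on this rectangle and proves 1. Lemma~\ref{neg} then gives 2.

Now let $m\leq\frac12$ and $-m<w\leq0$. By Lemma~\ref{virial}, $\Phi_2<0$. By \eqref{pair},
\[
\frac{\Phi_1(t)}{K_m(t-t_2)}=-\tau_2+\int_{t_2}^\infty\frac{K_m(t-t')}{K_m(t-t_2)}\,|\Phi_2(t')|\,dt' .
\]
As $\cos\pi m\geq0$, the function $\ln K_m$ is strictly concave. So the right side is strictly increasing, by a standard argument of total positivity \cite{K}. This proves 3 for $|w|<m$.

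\medskip\noindent{\bf The case $m=0$.}
By continuity, $T'\geq0$ for $w<0$. Integrating \eqref{sys} along $\Y$ from $E=0$ gives $P_1>0$ for $w<0$, and integrating along $\X$ gives $T'>0$. For $w>0$ we use Lemma~\ref{neg}.

\medskip\noindent{\bf The case $m<0$, $|w|\leq n$.}
Here $v_1,v_2\geq0$, they are not both zero, and $K_n>0$ has mass $n<1$. By \eqref{pair} and the maximum principle, $\Phi_1$ and $\Phi_2$ are positive.

\medskip\noindent{\bf The equations for $m<0$, $n<w<1$.}
Here $v_2<0<v_1$. Let $A(t)=\widehat T_1(e^t)$ and $S(t)=\widehat T_2(-e^t)$. We denote by $A_<$ and $A_>$ the products of $A$ with $1_{t<t_1}$ and $1_{t>t_1}$, and we define $S_<$ and $S_>$ likewise with $t_2$. The annulus of the origin is $t>t_1$. Theorem~\ref{dual} gives
\[
S=c_0-K_\kappa*A_>,\qquad A=c_0+K_n*(c_0+K_n*A_>)+K_\kappa*S_< .
\]
So $S<c_0<A$. Since $K_n*K_n-K_\kappa*K_\kappa=K_{1-2\kappa}$, we obtain
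\begin{equation}\label{A0}
A=2c_0+K_{1-2\kappa}*A_>-K_\kappa*S_> .
\end{equation}
Let $L=\sum_{j\geq1}K_{1-2\kappa}^{*j}$ and $J=K_\kappa+K_\kappa*L$. Their two-sided Laplace transforms are
\begin{equation}\label{symbols}
\frac{\sin\pi(1-2\kappa)s}{2\cos\pi ns\,\sin\pi\kappa s}\quad\text{and}\quad\frac1{2\cos\pi ns},\qquad\text{so that}\quad J(t)=\frac1{4\pi n\cosh(t/2n)} .
\end{equation}
Call a function \emph{unimodal} if it is even, nonnegative and nonincreasing on $t>0$. Convolution preserves this property. So $L$ is unimodal if $\kappa\leq\frac12$. If $\kappa\geq\frac12$, then $-L=J*\kappa^{-1}K_{2-1/\kappa}(\cdot/\kappa)$ is unimodal, with mass $1-\frac1{2\kappa}<1$. Substituting $A_>=A-A_<$ and solving, we find
\begin{equation}\label{A}
A=\frac{c_0}\kappa-L*A_<-J*S_>,\qquad S=J*A_<+J*K_\kappa*S_> .
\end{equation}
The kernel $J*K_\kappa$ has mass $\frac\kappa2$. Hence $S>0$ and $S(+\infty)=0$. If $\kappa\leq\frac23$, then $S'<0$ by Lemma~\ref{virial}, and
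\begin{equation}\label{dA}
A'=-L'*A_<-\tau_2J(t-t_2)+J*\left(|S'|1_{t>t_2}\right).
\end{equation}

\medskip\noindent{\bf The first center when $\kappa\leq\frac13$.}
By \eqref{A0}, $A\geq(1+n)c_0$. Also $K_{1-2\kappa}\geq K_\kappa$, so $L\geq J$. For $t\geq t_1$, \eqref{dA} gives
\[
A'\geq J(t-t_1)\left[(1+n)c_0-\tau_2\max\left(1,e^{(t_2-t_1)/2n}\right)\right].
\]
Now $\tau_2^2/c_0^2=(1-w)/\kappa<1$, and
\[
\tau_2e^{(t_2-t_1)/2n}=2\pi\left(\frac{w-n}{w+n}\right)^{1/2n}\leq2\pi\sqrt{\frac\kappa{1+n}}<(1+n)c_0 .
\]
Hence $T_1'>0$.

\medskip\noindent{\bf The second center.}
For $-1<w_0<m$, consider the triangle $\{w_0\leq w\leq m,\ 0\leq E\leq(w-m)/N\}$, where $h\leq0$. Its side $\eta=0$ is invariant under $\X$ and $\Y$, and on this side $2+bE=(m+w)(1-w^2)/N>0$. Also $Q>0$. So Lemma~\ref{comp} applies to $f_1$, with $s=\infty$, and shows that $T_2'>0$ on $[v_2,0]$. For $h>0$ we have $T_2'>0$ by Lemma~\ref{virial} if $\kappa\geq\frac13$, and by \eqref{dpoisson} and the previous step if $\kappa\leq\frac13$. This completes the proof of 1.

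\medskip\noindent{\bf The first center when $\kappa\geq\frac12$.}
By \eqref{A},
\begin{equation}\label{dA2}
A'=L*\left(2\pi\delta_{t_1}-A'1_{t<t_1}\right)-J'*S_> .
\end{equation}
Here $L\leq0$, and $J'*S_>>0$ on $t\leq t_2$. If $t_1\leq t_2$, the maximum principle gives $A'\leq0$ on $t\leq t_1$, and then $A'<0$ on $t\leq t_2$. So, in all cases, critical orbits have $x:=h/|v_2|\geq1$. We show that $(x^2+1)T_1'$ is strictly increasing there.

Let $\mu_\pm$ be the images under $h'\mapsto s=|h'/v_2|$ of the positive measure $|h'|\,dT_2$ restricted to $\pm h'>0$. The support of $\mu_-$ is $[0,1]$. With $c=\cos\pi n\geq0$, \eqref{dpoisson} shows that $\partial_x((x^2+1)T_1')$ is a positive multiple of
\begin{equation}\label{psi}
\int\psi_c\,d\mu_+-\int\psi_{-c}\,d\mu_-,\qquad\psi_c(s)=\frac{x^2+1}x\,R_c\left[\frac{x^2-1}{x^2+1}-(x^2-s^2)R_c\right].
\end{equation}
For $s>1$ we have $\psi_c>0$. On $[0,1]$, the function $\psi_0=2x(s^2-1)/(x^2+s^2)^2$ increases to $0$. There $\psi_c$ is a concave function of $R_c$, vanishing with $R_c$, and $R_c\leq R_0\leq R_{-c}$. Therefore $\psi_c\geq\psi_0\geq\psi_{-c}$ on $[0,1]$, and \eqref{psi} exceeds
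\[
\int_{[0,1]}\psi_0\,d(\mu_+-\mu_-)=\int_0^1\psi_0'(s)\,(\mu_--\mu_+)[0,s]\,ds .
\]
Put $\widetilde M(t)=e^{-t}M(e^t)\geq0$, so that $(A_>)'=\widetilde M'+\widetilde M$. For $t<t_2$ we have $e^tT_2'(-e^t)=K_\kappa*(A_>)'$ and $e^tT_2'(e^t)=K_n*(A_>)'$. Hence
\[
(\mu_--\mu_+)[0,e^{t-t_2}]=e^t\,(K_\kappa-K_n)*\widetilde M\geq0,
\]
because $K_\kappa\geq K_n$. This completes the proof of 3.
\end{proof}

\subsection{The half-plane $D\geq0$}
\begin{proposition}\label{half}
If $D\geq0$, there is at most one critical orbit. There is none if, moreover, $F<\frac14$ or $F\geq1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{schaaf} we may suppose $|m|<1$. We prove that $f_1>0$ if $m<-\frac12$, and that $f_2\geq0$ if $m\geq-\frac12$. In the second case $\eta T'$ is monotone and analytic, so $T'$ has at most one isolated zero.

\medskip\noindent{\bf The line $w=1$.}
Fix $\kappa<1$ and let $w\to1^-$. Then $t_1$ converges and $t_2\to\infty$. Since $0<S<c_0$, the term $J*S_>$ tends to $0$ locally uniformly with its derivatives. If $\kappa<\frac12$, then $-L'*A_<\geq c_0L(t-t_1)$ for $t\geq t_1$, so $f_1>0$ in the limit. If $\kappa\geq\frac12$, the measure in parentheses in \eqref{dA2} is positive, and $L'\geq0$ on $t>0$. So the limit of $A$ is convex on $t\geq t_1$, which means that $f_2\geq0$.

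For $w=1$ and $1<\kappa<2$, we have $T_1=\sqrt2\int(hu^\kappa+u/m-1/\kappa)^{-1/2}du/u$. The substitution $u^\kappa=s/(\kappa m|h|)$, a form of Bohlin's duality of power laws, turns this into the period for the parameter $1/\kappa$ at the energy $\kappa^2m^{-1}(\kappa m|h|)^{-1/\kappa}$. So $T_1$ is again convex in $\ln|h|$, and $f_2\geq0$ since $\eta>0$. The case $\kappa=1$ follows by continuity.

\medskip\noindent{\bf The region $w>1$.}
Here $Q>0$, also at $w=1$. For $m\geq-\frac12$, the function $\beta$ in \eqref{P2} increases with $w\geq1$, starting from $\frac1{12}(2m+1)(13m+11)\geq0$. Thus
\[
(w-m)\beta-2N\geq\tfrac1{12}(1-m)(2m^2+11m+11)>0,
\]
and $P_2>0$ on $E=0$. By Theorem~\ref{pde}, $2+bE_{\max}=(m+w)(1-w^2)\partial_wE_{\max}>0$. Hence $2+bE>0$ for $0\leq E<E_{\max}$. This also holds at $w=1$, where $b=-2m\kappa$, and $E_{\max}=1/(m\kappa)$ if $m>0$.

Along the backward $\Y$-orbit of a point $(w_0,E_0)$, $w$ increases and $E$ decreases. This orbit reaches $E=0$, because on it $\frac d{dw}\ln(E_{\max}-E)\sim1/w$ for large $w$, while $E_{\max}$ decreases. Together with the lines $w=1$, $E=0$ and $E=E_0$, it bounds a compact set to which Lemma~\ref{comp} applies, the backward $\X$-orbits ending on $w=1$.
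\end{proof}

Theorem~\ref{thA} follows from Lemma~\ref{schaaf} and Propositions~\ref{square} and~\ref{half}, since $\Delta=\{\frac13<\kappa<\frac12,\ n<w<1\}$.

\subsection{Criticality for $D=0$, $F\leq\frac14$}\label{sect:blow}
Let $\kappa_*$ be given by Lemma~\ref{limit} of Appendix II, and $F_*=\kappa_*/2$.

\begin{proposition}\label{low}
The criticality at $(0,F_0)$ is $0$ for $0\leq F_0<F_*$, and $2$ for $F_*\leq F_0\leq\frac14$.
\end{proposition}
\begin{proof}
Outside $\Delta$, the nearby systems have at most one critical orbit, and none if $F<\frac14$. So we consider a sequence of parameters in $\Delta$ with $w\to1$ and $\kappa\to\kappa_0=2F_0\in[\frac13,\frac12]$. We are free to pass to a subsequence.

\medskip\noindent{\bf Blow-up of the family.}
Let $r=e^{(t_1-t)/n}$ and $\rho=e^{(t-t_2)/n}$. The product $r\rho$ depends only on the parameters and has the order of $|D|$. Thus each annulus becomes an arc of a leaf $r\rho=\mathrm{Cst}$, and the orbits which tend to $\Pi$ have $r\to0$. The derivation along the leaves is $\mathcal Z=\rho\partial_\rho-r\partial_r=n\frac d{dt}$. We study the zeros of
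\[
\V=\frac{2\pi n}{\tau_2}\sqrt\rho\,A' .
\]

\medskip\noindent{\bf Division by the isochronicity condition.}
The transform of $L$ in \eqref{symbols} is divisible by $1-2\kappa$. The quotient decays exponentially on vertical lines, uniformly for $\kappa\in[\frac13,\frac12]$. Its only pole in $-2<\operatorname{Re}s\leq0$ is $-\frac1{2n}$. Moving the line of inversion to $\operatorname{Re}s=-\frac1{2n}-\frac12$, we get for $t\geq0$
\[
-L'(t)=\frac{\cot(\pi\kappa/2n)}{4\pi n^2}\,e^{-t/2n}\left(1+O(e^{-t/2})\right),
\]
and the remainder can be differentiated. The cotangent is $1-2\kappa$ times a positive continuous function. So the estimate is uniform up to the isochronous value $\kappa=\frac12$. Since $A>0$, \eqref{dA} becomes
\begin{equation}\label{V}
\V=\alpha\,(1+g)+\Gamma(\rho),\qquad\Gamma(\rho)=-\frac\rho{1+\rho}+\int_1^\infty\frac{\rho\sqrt{\rho'}}{\rho+\rho'}\,d\varpi(\rho').
\end{equation}
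Here $\alpha>0$ depends only on the parameters, and $g$, $\mathcal Zg$, $\mathcal Z^2g$ are $O(r^{n/2})$ uniformly. The measure $\varpi$ is the image of $|S'|1_{t>t_2}\,dt/\tau_2$. It has mass $1$, because $S(t_2)=\tau_2$ and $S(+\infty)=0$. Note that
\begin{equation}\label{Gamma1}
(1+\rho)^2\Gamma'(\rho)=-1+\int_1^\infty\rho'^{3/2}\left(\frac{1+\rho}{\rho'+\rho}\right)^2d\varpi(\rho')
\end{equation}
is increasing in $\rho$.

\medskip\noindent{\bf Passing to the limit.}
We may assume that $\varpi$ converges weakly to a probability $\varpi_0$ on $[1,\infty]$. Then $\Gamma/\rho$ converges with all its derivatives to $\Gamma_0/\rho$ on compact subsets of $[0,\infty)$, where $\Gamma_0$ is defined by $\varpi_0$. By Lemma~\ref{limit}, $\V\to\Psi_{\kappa_0}$ in the sense of distributions. For fixed $\rho$ we have $g\to0$. Hence $\alpha$ has a limit $\alpha_0$, and $\Psi_{\kappa_0}=\alpha_0+\Gamma_0$.

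Since $\Psi_{\kappa_0}(+\infty)=+\infty$, there is $\rho_0$ with $\Gamma(\rho_0)>0$ far enough in the sequence. By \eqref{Gamma1} and $\Gamma(0)=0$, we then have $\Gamma>0$ on $[\rho_0,\infty)$. So $\V>0$ when $\rho\geq\rho_0$ and $r$ is small. For the same reason $\varpi_0$ charges $(1,\infty)$. Therefore $\Gamma_1=(1+\rho)^2\Gamma_0'$ satisfies $\Gamma_1(0)<0$ and $\Gamma_1'>0$.

\medskip\noindent{\bf Derivation-division.}
We have
\[
\mathcal Z\left(\frac\V{1+g}\right)=\frac\rho{(1+g)(1+\rho)^2}\left[(1+\rho)^2\Gamma'-\frac{\mathcal Zg}{1+g}\,(1+\rho)^2\,\frac\Gamma\rho\right].
\]
For $\rho\leq\rho_0$ and small $r$, the bracket and its $\mathcal Z$-derivative are uniformly close to $\Gamma_1$ and $\rho\Gamma_1'$. For a fixed small $\rho_1$, the bracket is thus negative on $\rho\leq\rho_1$ and strictly increasing on $[\rho_1,\rho_0]$. By Rolle's theorem, $\V$ has at most two zeros with $r$ small. The criticality is at most $2$.

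\medskip\noindent{\bf The exact value.}
If $\kappa_0<\kappa_*$, then $\alpha_0+\Gamma_0>0$ on $[0,\rho_0]$, so $\V>0$ for small $r$. If $\kappa_*<\kappa_0<\frac12$, then $\Psi_{\kappa_0}$ takes successively the signs $+,-,+$. So $\V$ has two zeros with $\rho$ in a fixed compact subset of $(0,\infty)$, and hence with $r\to0$. The corresponding orbits eventually surround any compact subset of the half-plane $x<1$, so they tend to its boundary $\Pi$. As $\Pi$ is the same for all these $\kappa_0$, a diagonal argument gives criticality $2$ at $\kappa_*$ and at $\frac12$.
\end{proof}

\subsection{Criticality at $(0,1)$}
\begin{proposition}\label{one}
For $(D,F)$ close to $(0,1)$ there is at most one critical orbit.
\end{proposition}
\begin{proof}
By Proposition~\ref{half} we may suppose $w<1$. Lemma~\ref{corner} of Appendix III gives $T_2'>0$. If $m\leq1$, then $T'<0$ by Lemma~\ref{neg}. Let $m>1$, so that $v_2<0<\sin\pi\kappa$, and $c=\cos\pi\kappa$ is close to $1$. Write $h=-x|v_2|$ and $h'=s|v_2|$, with $x>0$ and $s\geq-1$. By \eqref{dpoisson}, $T_1'$ is a positive constant times $\int sR_c\,dT_2$. Since
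\[
\partial_x(x^2sR_c)=2xs^2(s+cx)R_c^2,
\]
the function $x^2T_1'$ is strictly increasing for $x\geq1/c$. It remains to show that $T_1'<0$ for $x\leq1/c$.

Let $\phi(s)=T_2'(s|v_2|)/T_2'(0)$. The energy of the second center is $(1+s)(m+w)/|N|$, where $|N|$ is small. So Lemma~\ref{corner} gives a uniform $C$ such that $\phi(s)\leq C(1+s)^{-1/4}$ for $s\geq0$, and
\[
\phi(-s)\geq1/C,\qquad\phi(s)-\phi(-s)\leq C\sqrt s\qquad(0\leq s\leq1).
\]
(The last bound needs checking only when $s\leq\frac12$ and $\phi(-s)\leq\phi(s)$.) We drop the atom, which contributes negatively, and use $sR_c\leq1/s$ for $s>0$. Up to a positive factor, $T_1'$ is then at most
\[
C'-\frac1C\int_0^1s(R_{-c}-R_c)\,ds=C'-\frac1C\int_0^{1/x}\frac{4cs^2\,ds}{(1+s^2)^2-4c^2s^2},
\]
with $C'$ uniform. Here $1/x\geq c$, and the integral over $[0,c]$ tends to $+\infty$ as $c\to1$, by Fatou's lemma.
\end{proof}

\subsection{Criticality for $D=0$, $F>1$}
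\begin{proposition}\label{high}
The criticality at $(0,F_0)$ is at most $1$ if $F_0>1$.
\end{proposition}
\begin{proof}
By Proposition~\ref{half} we may suppose $D<0$. Write $h=-x$; orbits which tend to $\Pi$ have $x\to0^+$.

\medskip\noindent{\bf The potential in the blow-up.}
On the branch $u>1$ we use the variable $v=-V_1$, which decreases to $0$ as $u\to\infty$. Let $\phi=d\xi/dv>0$ and $e=v\phi'/\phi=qG/p^2$. In the coordinates $Y=w/(w+|D|u)$, which increases with $v$, and $\varsigma=(1+D)/(wu)$, we have
\[
e=\left(\frac{m-Y}{m(m-1)}-\frac{Y\varsigma}\kappa\right)\frac{2-F-Y+FY\varsigma}{(1-Y\varsigma)^2},\qquad\varsigma=\frac{|D|(1+D)}{w^2}\,\frac Y{1-Y}.
\]
Let $e_0(Y)$ be the value for $\varsigma=0$ and $F=F_0$. Its derivative has the sign of $2Y-1-F_0$, so it is negative on $[0,1]$. Also $e_0(1)<0$. Choose $0<Y_1<Y_2<1$ and $\gamma>0$ with $e_0(Y_1)<-2\gamma$ and $e_0(Y_2)<e_0(Y_1)-3\gamma$. Next fix $x_0$ so small that $|e-e_0(Y)|<\gamma$ for $v\leq x_0$ and all nearby parameters.

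For $(D,F)$ close enough to $(0,F_0)$, the function $e$ is decreasing where $Y\leq Y_2$. The value $v_*$ at which $Y=Y_2$ tends to $0$ with $D$. Where $Y\geq Y_1$ and $v\leq x_0$, we have $e<-\gamma$, so $\phi\geq\phi(x_0)$, which is uniformly bounded below.

\medskip\noindent{\bf Derivation.}
For $x\leq x_0/2$, the period is $\sqrt2\int_x^{x_0}\phi\,(v-x)^{-1/2}dv$ plus a function which is uniformly bounded with its derivatives. Differentiating and integrating by parts, we obtain
\begin{align}
T_x&=\sqrt2\int_x^{x_0}\frac{e\,\phi\,dv}{v\sqrt{v-x}}+O(1),\label{Tx}\\
xT_{xx}+\left(\tfrac12-e(x)\right)T_x&=\frac1{\sqrt2}\int_x^{x_0}\frac{(e(v)-e(x))\,\phi(v)}{(v-x)^{3/2}}\,dv+O(1).\label{Txx}
\end{align}
If $Y(x)\geq Y_1$, then \eqref{Tx} is at most $-\gamma\phi(x_0)\int_x^{x_0}v^{-3/2}dv+O(1)$, which is negative for small $x$. If $Y(x)<Y_1$, then $e(v)\leq e(x)$ on $[x,v_*]$ and $e(v)\leq e(x)-\gamma$ on $[v_*,x_0]$. So \eqref{Txx} tends to $-\infty$ as $D\to0$, uniformly in such $x$. Hence $T_{xx}<0$ at every small zero of $T_x$, and there is at most one such zero.
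\end{proof}

\noindent{\it Proof of Theorem~\ref{thB}.}
Near $(-1,F_0)$ with $0\leq F_0<1$ there is no critical orbit, by \cite{MaV}, Lemma~\ref{schaaf} and Proposition~\ref{square}. Near $(-1,1)$ there is none by Lemma~\ref{corner}. Proposition~\ref{low} treats $\{0\}\times[0,\frac14]$. On $\{0\}\times(\frac14,1)$ the criticality is at most $1$ by Propositions~\ref{square} and~\ref{half}, and on $\{0\}\times[1,2]$ by Propositions~\ref{one} and~\ref{high}. On these two sets it is at least $1$ by \cite{MV2}.\hfill$\Box$

\section{Appendix I --- The equations for the period}

\subsection{Proof of Theorem~\ref{pde}}
Let $u=e^z$, $\mathsf s=\sinh\frac z2$ and $\mathsf c=\cosh\frac z2-w\sinh\frac z2$. Put $B_1=e^{-mz}\mathsf s^2$, $B_2=e^{-mz}\mathsf c^2$ and $B_3=e^{-mz}\mathsf{sc}$. Then $U_z=2B_3$, $B_1B_2=B_3^2$, $\partial_wB_3=-B_1$, and
\begin{gather*}
\partial_zB_1=(w-m)B_1+B_3,\qquad\partial_zB_2=(1-w^2)B_3-(w+m)B_2,\\
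2\partial_zB_3=(1-w^2)B_1+B_2-2mB_3 .
\end{gather*}
For $H=E-U$ we deduce
\begin{equation}\label{H}
\X H=H+2B_1,\qquad(\Y+2(m+w)\partial_z)H=bH+2B_2,
\end{equation}
since in each identity the two sides agree at $z=0$ and have the same $z$-derivative.

Write $\langle\phi\rangle=2^{-1/2}\oint e^{-Fz}\phi\,dz$, on a locally fixed complex loop around the two turning points. Then $T=\langle H^{-1/2}\rangle$ and $\langle\partial_z\phi\rangle=F\langle\phi\rangle$. Let $I_j=\langle B_jH^{-3/2}\rangle$ and $\widetilde\Y=\Y+\kappa(m+w)$. We have $I_3=FT$, and \eqref{H} gives
\begin{gather*}
\X T=-\tfrac12T-I_1,\qquad\widetilde\Y T=-\tfrac b2T-I_2,\\
\widetilde\Y I_1=2(m+w)\left((w-m)I_1+I_3\right)-\tfrac32bI_1-3\langle B_3^2H^{-5/2}\rangle .
\end{gather*}
Moreover,
\[
3\langle B_3^2H^{-5/2}\rangle=\langle B_3\,\partial_zH^{-3/2}\rangle=(F+m)I_3-\tfrac12(1-w^2)I_1-\tfrac12I_2 .
\]
So $I_2$ cancels in $\widetilde\Y\X T$. With $d=3w^2+3mw+m^2-1=\kappa(m+w)-a$, we are left with
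\[
\widetilde\Y\X T=d\,\X T+\left(\tfrac b4+\tfrac d2-F(m+2w-F)\right)T=d\,\X T+\tfrac14QT .
\]
Finally, for $w\geq1$ we have $E_{\max}=\sup_{z>0}U$, and $\partial_wU=-2\int_0^zB_1<0$. For $w>1$ the supremum is attained at the saddle, where $B_2=B_3=0$. Evaluating \eqref{H} there gives the last assertion.\hfill$\Box$

\subsection{Proof of Theorem~\ref{dual}}
For $|w|<1$, the quotient $U/U_\xi^2$ is bounded near $u=0$, $1$ and $\infty$, hence everywhere. So $|d\xi|\leq C\,dU/\sqrt U$ on each branch, and $T_j$ is bounded. If $1<m<\frac32$, the lower turning point is $\xi\sim\mathrm{const}\cdot|h|^{F/(2F-2)}$ as $h\to0^-$. The exponent exceeds $2$, so $T_j$ is $C^1$ across $h=0$.

Let $W(u)=u^\kappa(V_i(u)-h)$, which is a quadratic polynomial minus $hu^\kappa$. It is holomorphic in the upper half-plane, $W(0)=-q_0>0$, and its only positive zeros are the two turning points. On the negative axis,
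\[
W(se^{i\pi})=s^\kappa(V_j(s)-\zeta),\qquad\zeta=e^{i\pi\kappa}h,
\]
has an imaginary part of fixed sign. We follow $\arg W$ along the boundary of the half-plane. It varies by $-2\pi$ on the positive axis, indented above the two zeros, by $\pi\max(2,\kappa)+o(1)$ on a large half-circle, and by at most $\pi$ on the negative axis. The total is less than $2\pi$. So $W$ has no zero in the open half-plane.

Take the branch of $\sqrt W$ which is positive near $0$. Between the turning points it equals $-i\sqrt{|W|}$, and elsewhere on the positive axis it is real. Hence $T_i=\sqrt2\,\Im\int_\delta^\infty du/(u\sqrt W)$ for small $\delta>0$. We deform the path to the half-circle $|u|=\delta$ followed by the negative axis, and let $\delta\to0$:
\[
T_i(h)=\frac{\sqrt2\,\pi}{\sqrt{-q_0}}+\sqrt2\int_0^\infty\Im\frac{d\xi}{\sqrt{V_j-\zeta}} .
\]
The first term is $c_0$. In the second we insert $(v-\zeta)^{-1/2}=\frac1\pi\int_v^\infty(h'-\zeta)^{-1}(h'-v)^{-1/2}dh'$. The imaginary parts have a fixed sign, so we may exchange the integrals, which gives \eqref{poisson}. Differentiating and integrating by parts gives \eqref{dpoisson}.\hfill$\Box$

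\section{Appendix II --- Roots on the blow-up locus}
\begin{lemma}\label{limit}
Along the sequence of Section~\ref{sect:blow}, $\V$ converges, in the sense of distributions on $\rho>0$, to a continuous function $\Psi_{\kappa_0}$. For $\kappa\in[\frac13,\frac12]$:
\begin{enumerate}
\item $\Psi_\kappa(+\infty)=+\infty$, and $\Psi_\kappa(0^+)>0$ if $\kappa<\frac12$;
\item there is $\kappa_*\in(0.48,0.5)$ such that $\Psi_\kappa>0$ if $\kappa<\kappa_*$, while $\Psi_\kappa$ takes negative values if $\kappa>\kappa_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf The family rescaling.}
Put $u=\lambda s$ and $h=|q_1|\lambda^n\bar h$, with $\lambda=q_1/q_2$, and let $\varepsilon=q_0q_2/q_1^2\to0$. Since $A'=dM/dh$, \eqref{M} gives
\[
A'=\frac{\sqrt2}{\kappa\sqrt{|q_1|\lambda}}\,\overline M_\varepsilon'(\bar h),\qquad\overline M_\varepsilon(\bar h)=\int\frac{s^{-3\kappa/2}(1+2s)\,ds}{\sqrt{\bar h-s^{-\kappa}(\varepsilon+s+s^2)}} .
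\]
The primitive of $\overline M_\varepsilon$ in $\bar h$ has the square root in the numerator, and converges locally uniformly by dominated convergence. The quotient $\lambda/k$ has a positive limit, hence so do $\tau_2\sqrt\lambda$ and $\bar h/\rho^n$. So $\V$ converges to a positive multiple of $\bar h^{1/2n}\overline M_0'(\bar h)$.

Let $v=s^n(1+s)$ and $\sigma=\frac{1+2s}{1+s}\in(1,2)$. Then $s\partial_s\ln v=\sigma-\kappa$ and $s\partial_s\sigma=(\sigma-1)(2-\sigma)$. We have $\overline M_0=\int_0^{\bar h}\varphi\,(\bar h-v)^{-1/2}dv$, with $\varphi=s^{-\kappa/2}\sigma/(\sigma-\kappa)$. Applying $\bar h\partial_{\bar h}$ replaces $\varphi$ by $v\partial_v\varphi+\frac12\varphi$. With $\bar h=v(s_+)$, we find that $\Psi_\kappa$ is a positive constant times $\bar h^{1/2n-1}I$, where
\[
I=\int_0^{s_+}\Theta\,\frac{s^{-3\kappa/2}(1+s)\,ds}{\sqrt{v(s_+)-v(s)}},\qquad\Theta=\frac{\sigma(\sigma-\kappa)(\sigma-2\kappa)-2\kappa(\sigma-1)(2-\sigma)}{(\sigma-\kappa)^2}.
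\]
Rescale $s$ by $s_+$. As $s_+\to0$, $\Psi_\kappa$ tends to a positive multiple of $\Theta|_{\sigma=1}=\frac{1-2\kappa}{1-\kappa}$. As $s_+\to\infty$, it is equivalent to a positive multiple of $s_+^{\kappa/2n}$, since $\Theta|_{\sigma=2}>0$. This proves 1.

\medskip\noindent{\bf Two values of $\kappa$.}
We have $\partial_\kappa\Theta\leq-\sigma^2/(\sigma-\kappa)^2<-1$. With $\sigma=1+y$, the numerator of $\Theta$ is the convex function
\[
y^3+(3-\kappa)y^2+(3-8\kappa+2\kappa^2)y+(1-\kappa)(1-2\kappa),\qquad0\leq y\leq1 .
\]
For $\kappa=0.48$ it is at least $2.52y^2-0.3792y+0.0208$, which has negative discriminant. So $I>0$ for all $s_+$ when $\kappa\leq0.48$, and slightly beyond. For $\kappa=\frac12$ the numerator is negative for small $y>0$, so $I<0$ for small $s_+$. Let $\kappa_*$ be the infimum of the $\kappa$ for which $I$ takes a negative value. Then $0.48<\kappa_*<\frac12$. To prove 2 it suffices to show that, for fixed $s_+$ and $\kappa\in[0.48,\frac12]$, the equality $I=0$ implies $\partial_\kappa I<0$.

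\medskip\noindent{\bf The derivative in $\kappa$.}
Let $x=\ln(s_+/s)$ and $\Lambda(x)=\ln(v(s_+)/v(s))$. The function $\Lambda$ is concave, with $\Lambda(0)=0$, $\Lambda'=\sigma-\kappa\geq\frac12$ and $\partial_\kappa\Lambda=-x$. Up to a positive factor, $I=\int_0^\infty\Theta\,\omega\,dx$, where
\[
\omega=\frac{e^{-(1-3\kappa/2)x}(1+s)}{\sqrt{1-e^{-\Lambda}}},\qquad\chi:=\partial_\kappa\ln\omega=\frac{3x}2+\frac x{2(e^\Lambda-1)} .
\]
We have $0<\chi\leq\frac32x+1$. Since $x\Lambda'\leq\Lambda$ and $\frac d{d\Lambda}\frac\Lambda{e^\Lambda-1}\geq-\frac12$, the function $\chi$ is increasing. As $e^{x/4}\omega$ is decreasing, the $\omega$-mean of $x$ is at most $4$, and that of $\chi$ is at most $7$.

Suppose $I=0$, and let $x_0=\inf\{x:\Theta<0\}$. For $x<x_0$ we have $\Theta\,(\chi-\chi(x_0))\leq0$. For $x>x_0$, the convexity of the numerator gives $\Theta\leq\frac{1-2\kappa}{1-\kappa}\leq\frac1{13}$. Now $\partial_\kappa I$ has the sign of the $\omega$-mean of $\partial_\kappa\Theta+\Theta\,(\chi-\chi(x_0))$. This mean is at most $-1+\frac7{13}<0$.
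\end{proof}

\section{Appendix III --- Estimates near $(D,F)=(-1,1)$}
For $|w|<1$, the function $T(E)$ is defined here for all $E\geq0$, as in Section 2.4.

\begin{lemma}\label{corner}
For $(w,m)$ close to $(-1,1)$, we have $T'>0$ on $[0,E_{\max})$. If moreover $w>-1$, then, with a uniform constant $C$,
\begin{align*}
0<T'(E_2)&\leq C\left(\frac{1+E_1}{1+E_2}\right)^{1/4}T'(E_1)&&(0\leq E_1\leq E_2),\\
|T'(E_2)-T'(E_1)|&\leq C\sqrt{E_2/E_1-1}\;T'(E_1)&&(C\leq E_1\leq E_2\leq3E_1).
\end{align*}
\end{lemma}
\begin{proof}
At the limit parameter, $E_{\max}=\infty$, and $T'>0$ on $[0,\infty)$ by Lemma~\ref{schaaf} and \eqref{P1}. So we only need to consider large energies. Let $\xi_1(v)<\xi_2(v)$ be the turning points at energy $v$. The period is the derivative of $\sqrt2\int_0^E(\xi_2-\xi_1)(E-v)^{-1/2}dv$. Rescaling $v$ by $E$ and differentiating twice gives
\begin{equation}\label{abel}
E^2T'(E)=\sqrt2\int_0^E\frac{\mathcal L(\xi_2-\xi_1)}{\sqrt{E-v}}\,dv,\qquad\mathcal L=(v\partial_v)^2-\tfrac14 .
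\end{equation}
Below, $v\geq v_0$ with $v_0$ large, and $c,C$ are uniform positive constants. A term $o(1)$ is as small as we wish once $v_0$ is large and the parameters are close to their limit.

At $\xi_1$, $u$ is large. We have $v=O(u^{1/10})$, $\xi_1'=1/U_\xi=O(u^{F-2})$ and $\xi_1''=-G/U_\xi^3=O(u^{3F-4})$. Hence $\mathcal L\xi_1=O(1/v)$. For $m>1$, $\xi_1$ extends by $0$ as a $C^2$ function beyond $v=U|_{u=\infty}$.

At $\xi_2$, $u$ is small. Write $U=U_2+U_1$ with $U_2=(1+D)u^{-\kappa}/\kappa$, and let $\delta=\xi\partial_\xi$. Then $\delta U_2=2U_2$, while $U_1$, $\delta U_1$ and $\delta^2U_1$ are all $u^{-m}(1+o(1))$. The terms in $U_2^3$ cancel in
\begin{align*}
4(\delta U)^3\,\frac{\mathcal L\xi_2}{\xi_2}&=4U(\delta U)^2-4U^2(\delta^2U-\delta U)-(\delta U)^3\\
&=U_1\left(4U_2^2+6U_1U_2+3U_1^2\right)+o(1)\,U_1(U_1^2+U_2^2),
\end{align*}
and the quadratic form is positive definite. Since $\delta U>0$ on this branch, $v=U$ is comparable to $U_1+|U_2|$. Put $\chi(v)=\xi_2U_1/v$. We obtain $\mathcal L\xi_2\geq c\chi$, and also $\mathcal L\xi_2\leq C\chi$ if $w>-1$. From $v\leq C\xi_2^2$ and $U_1\geq c\sqrt{\xi_2}$ we get $\chi\geq cv^{-1/4}$. So in \eqref{abel} the contribution of $\xi_2$ is at least $cE^{1/4}$. It dominates those of $\xi_1$ and of $[0,v_0]$, and $T'>0$ for large $E$.

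If $w>-1$, then $U_2>0$, and $v\partial_v\ln\chi=(2+o(1))\,U/\delta U-1$ lies in $[-\frac14,\frac54]$. By \eqref{abel}, $T'(E)$ is comparable to $\chi(E)E^{-3/2}$ for large $E$. This gives the first inequality. Also $|\mathcal L(\xi_2-\xi_1)|\leq C\chi(E_1)(v/E_1)^{-1/4}$ for all $0<v\leq3E_1$. So the values of the integral \eqref{abel} at $E_1$ and $E_2$ differ by at most $C\chi(E_1)\sqrt{E_2-E_1}$, which gives the second one.
\end{proof}

\begin{thebibliography}{MMV}
\bibitem[C]{C} C. Chicone, review in MathSciNet, ref. 94h:58072.
\bibitem[CJ]{CJ} C. Chicone and M. Jacobs, Bifurcation of critical periods for plane vector fields, Trans. Amer. Math. Soc. {\bf 312} (1989), 433--486.
\bibitem[GGV]{GGV} A. Gasull, A. Guillamon and J. Villadelprat, The period function for second-order quadratic ODEs is monotone, Qual. Theory Dyn. Syst. {\bf 4} (2004), 329--352.
\bibitem[GR]{GR} A. Gasull and D. Rojas, Monotonous period function for equivariant differential equations with homogeneous nonlinearities, arXiv:2411.12408.
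\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, Hypergeometric functions and toral manifolds, Funct. Anal. Appl. {\bf 23} (1989), 94--106.
\bibitem[K]{K} S. Karlin, {\it Total Positivity}, Stanford University Press, 1968.
\bibitem[LL]{LL} C. Liu and T. Long, The period function of quadratic generalized Lotka-Volterra systems with complex invariant lines, arXiv:2612.11835.
\bibitem[MaV]{MaV} F. Ma\~nosas and J. Villadelprat, The bifurcation set of the period function of the dehomogenized Loud's centers is bounded, Proc. Amer. Math. Soc. {\bf 136} (2008), 1631--1642.
\bibitem[MMV]{MMV} P. Marde\v si\'c, D. Mar\'in and J. Villadelprat, The period function of reversible quadratic centers, J. Differential Equations {\bf 224} (2006), 120--171.
\bibitem[MSV]{MSV} D. Mar\'in, M. Saavedra and J. Villadelprat, Non-bifurcation of critical periods from semi-hyperbolic polycycles of quadratic centers, arXiv:2105.10009.
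\bibitem[MV1]{MV1} D. Mar\'in and J. Villadelprat, On the return time function around monodromic polycycles, J. Differential Equations {\bf 228} (2006), 226--258.
\bibitem[MV2]{MV2} D. Mar\'in and J. Villadelprat, The criticality of reversible quadratic centers at the outer boundary of its period annulus, J. Differential Equations {\bf 332} (2022), 123--201.
\bibitem[O]{O} OpenAI, Uniform bounds for planar polynomial limit cycles, preprint, September 2026.
\bibitem[P]{P} G. S. Petrov, Elliptic integrals and their nonoscillation, Funct. Anal. Appl. {\bf 20} (1986), 37--40.
\bibitem[RR]{RR} R. Roussarie and C. Rousseau, Finite cyclicity of some center graphics through a nilpotent point inside quadratic systems, arXiv:1506.07104.
\bibitem[S]{S} R. Schaaf, A class of Hamiltonian systems with increasing periods, J. Reine Angew. Math. {\bf 363} (1985), 96--109.
\bibitem[V]{V} J. Villadelprat, On the reversible quadratic centers with monotonic period function, Proc. Amer. Math. Soc. {\bf 135} (2007), 2555--2565.
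\bibitem[VZ]{VZ} J. Villadelprat and X. Zhang, The period function of Hamiltonian systems with separable variables, J. Dynam. Differential Equations {\bf 32} (2020), 741--767.
\bibitem[Z]{Z} Y. Zhao, On the monotonicity of the period function of a quadratic system, Discrete Contin. Dyn. Syst. {\bf 13} (2005), 795--810.
\end{thebibliography}
\end{document}
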